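\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\def\F{\mathbb{F}}

\begin{document}

\title{Symmetries of the Graph Permanent from Splitting Off a Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The graph permanent is a residue modulo $k+1$, defined up to sign, attached to a graph with $|E|=k(|V|-1)$. Crump, DeVos and Yeats showed that it shares four properties with the Feynman period: invariance under completion, the Schnetz twist and planar duality, and a product formula at $3$-vertex cuts.

We give a short, self-contained proof of their theorem. One polynomial congruence allows any vertex of degree $2k$ to be split off. This reduces completion, the twist and the product formula to the inspection of graphs on three or four vertices. Duality follows by reading the permanent once by columns and once by rows.
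\end{abstract}

\section{Introduction}

Let $\Gamma$ be a regular graph. A graph obtained from $\Gamma$ by deleting one vertex is called a \emph{decompletion} of $\Gamma$. When the degree is four, a decompletion is a Feynman diagram of $\phi^4$ theory, and in the absence of subdivergences it has a \emph{period}. All decompletions of $\Gamma$ have the same period. The period is also unchanged by planar duality and by the Schnetz twist, and it factors when $\Gamma$ has a $3$-vertex cut \cite{BK,Sch}.

Crump, DeVos and Yeats \cite{CDY} found a combinatorial invariant with the same behaviour. If $|E(G)|=k(|V(G)|-1)$, then $k$ copies of a reduced signed incidence matrix of $G$ stack to form a square matrix. Its permanent, taken modulo $k+1$ and up to sign, is the \emph{graph permanent} of $G$. Our purpose is to give a simpler proof of their main result.

\begin{theorem*}[Crump, DeVos, Yeats]
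Let $\Gamma$ be a $2k$-regular graph.
\begin{itemize}
\item All decompletions of $\Gamma$ have the same graph permanent (Theorem~\ref{completion}).
\item This common value is unchanged by a Schnetz twist that yields another $2k$-regular graph (Proposition~\ref{twist}).
\end{itemize}
Let $G$ be a connected plane graph with $|E(G)|=2(|V(G)|-1)$.
\begin{itemize}
\item The dual $G^*$ has the same graph permanent as $G$ (Proposition~\ref{dual}).
\end{itemize}
Let $\Gamma$ be a $4$-regular graph with a $3$-vertex cut.
\begin{itemize}
\item The value for $\Gamma$ is the product of the values for the two sides, each made $4$-regular by adding edges between the cut vertices (Proposition~\ref{product}).
\end{itemize}
\end{theorem*}

We know of two earlier proofs. The original one, streamlined and extended by Crump \cite{Cr}, develops row operations for permanents modulo $k+1$ and uses them to change the deleted row and to prove duality. It then adds bijections between edge taggings for completion and the twist, and block cofactor expansions for the product. The second proof is due to Panzer and Yeats \cite{PY}. They show that, for prime $k+1$, the \emph{square} of the permanent is congruent up to sign to the Martin invariant. That invariant is defined by a recursion over all pairings of the edges at a vertex, and is well defined by work of Las Vergnas \cite{LV}. They prove the symmetries for the Martin invariant, obtaining duality from a theorem that it counts partitions into spanning trees.

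The work of Panzer and Yeats is the closest to ours, and we take from it the plan of eliminating vertices until only the cut remains. What we add is a recursion for the permanent itself, with no squaring. It holds for every $k$, and it is proved by comparing one coefficient on the two sides of a polynomial congruence (Lemma~\ref{key}). Independence of the deleted row, completion, the twist and the product all follow from it by counting degrees on at most four vertices. We need no auxiliary invariant, row operations, tagging bijections or cofactor expansions, and no cases on the parity of $k$ or the primality of $k+1$. Duality, which concerns graphs that need not be decompletions, has a short independent proof.

A congruence for signed counts of orientations is also stated in \cite{CDY}. In Section~\ref{orient}, which is not needed for the theorem above, we derive it for prime $k+1$ and note that it fails for $k=3$.

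\section{A polynomial construction}

Fix $k\geq 1$. All congruences are modulo $k+1$, and congruences of polynomials are coefficientwise. Graphs may have parallel edges, but have no loops except in Subsection~\ref{plane}. Each graph carries an arbitrary orientation. We write $[x^j]f$ for the coefficient of $x^j$ in $f$, which is a polynomial in the remaining variables.

\begin{definition}
Suppose $|E(G)|=k(|V(G)|-1)$ and $s\in V(G)$. Take the incidence matrix of $G$, in which the column of an edge has $1$ at its head and $-1$ at its tail, and remove row $s$ to obtain $M$. Let $P(G,s)$ be the permanent of the square matrix formed by stacking $k$ copies of $M$. The \emph{graph permanent} of $G$ is $\pm P(G,s)$ modulo $k+1$.
\end{definition}

Reversing an edge only negates $P(G,s)$. We do not assume that the graph permanent is independent of $s$. For every graph in the main theorem, this is part of what we prove.

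\begin{definition}
For a graph $H$, with one variable $x_v$ for each vertex $v$, put
\[ F_H=\prod_{\text{edges } u\to v}(x_v-x_u). \]
Define linear operators $D_v f=k!\,[x_v^k]f$. They commute, and we write $D_U=\prod_{v\in U}D_v$. For $T\subseteq V(H)$, the \emph{reduction of $H$ to $T$} is
\[ R_T(H)=D_{V(H)\setminus T}\,F_H, \]
a polynomial in the variables indexed by $T$.
\end{definition}

A term of the permanent $P(G,s)$ is chosen in two steps. First assign each edge to one of its ends, so that $s$ receives no edges and every other vertex receives $k$. Then, for each $v\neq s$, match the edges assigned to $v$ with the copies of row $v$, in one of $k!$ ways. The first step, with its sign, is exactly a way of obtaining $\prod_{v\neq s}x_v^k$ when $F_G$ is multiplied out. Therefore
\begin{equation}\label{coef}
P(G,s)=[x_s^0]\,D_{V(G)\setminus\{s\}}F_G .
\end{equation}
This is the tagging description of \cite{CDY}, written with the graph polynomial as in \cite{AT}.

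If $\Gamma$ is $2k$-regular, then $\Gamma-t$ has the required number of edges and $[x_t^{2k}]F_\Gamma=\pm F_{\Gamma-t}$. So whenever $s,t$ are distinct vertices in $T\subseteq V(\Gamma)$,
\begin{equation}\label{read}
P(\Gamma-t,s)=\pm[x_s^0x_t^{2k}]\,D_{T\setminus\{s,t\}}R_T(\Gamma).
\end{equation}

The following congruence describes the action of a single $D_v$.

\begin{lem}\label{key}
For indeterminates $x,y_1,\dots,y_k,z_1,\dots,z_k$,
\[ k!\,[x^k]\prod_{i=1}^k(x-y_i)(z_i-x)\;\equiv\;\sum_{\sigma\in S_k}\prod_{i=1}^k\,(z_{\sigma(i)}-y_i). \]
\end{lem}

\begin{proof}
Both sides involve only the monomials $\prod_{i\in I}y_i\prod_{i\in J}z_i$ with $|I|+|J|=k$. Fix one, and let $j=|I|$. Its coefficient on the left is $k!\,(-1)^j(-1)^{k-|J|}=k!$. On the right it arises, with sign $(-1)^j$, once for each of the $j!\,(k-j)!$ permutations that map the complement of $I$ onto $J$. Finally,
\[ (-1)^j j!=(-1)(-2)\cdots(-j)\equiv k(k-1)\cdots(k-j+1), \]
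so $(-1)^j j!\,(k-j)!\equiv k!$.
\end{proof}

The sum on the right is, up to normalization, the classical apolar pairing of the polynomials with roots $y_i$ and $z_i$. The factorial congruence is standard, and is also used in \cite{Cr}.

\section{Splitting Off Vertices}

In graphic terms, Lemma~\ref{key} removes a vertex and joins its incoming edges to its outgoing edges in all possible ways. No other vertex changes degree, and this is all we shall need to know about the resulting graphs.

\begin{definition}
A \emph{model} of $H$ on $T\subseteq V(H)$ is a loop-free graph $K$ with vertex set $T$ such that $\deg_K(v)=\deg_H(v)$ for all $v\in T$. We do not distinguish models that differ only in orientation.
\end{definition}

\begin{prop}\label{reduce}
If every vertex of $H$ outside $T$ has degree $2k$, then $R_T(H)$ is congruent to an integer linear combination of the polynomials $F_K$, where $K$ ranges over the models of $H$ on $T$.
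\end{prop}

\begin{proof}
We use induction on $|V(H)\setminus T|$. If $V(H)=T$, then $H$ is its own model. Otherwise take $v\notin T$. At the cost of a sign, orient the edges at $v$ so that $k$ of them enter, from $a_1,\dots,a_k$, and $k$ of them leave, to $b_1,\dots,b_k$. These neighbours need not be distinct. Let $H_\sigma$ be $H-v$ together with the $k$ edges $a_i\to b_{\sigma(i)}$. Put $x=x_v$, $y_i=x_{a_i}$ and $z_i=x_{b_i}$ in Lemma~\ref{key}, and multiply by $F_{H-v}$ to get
\begin{equation}\label{rec}
D_vF_H\equiv\sum_{\sigma\in S_k}F_{H_\sigma}.
\end{equation}
A term with some $a_i=b_{\sigma(i)}$ is zero and may be dropped. Every other $H_\sigma$ is loop-free, and its vertices have the same degrees as in $H$. Apply the remaining operators to obtain $R_T(H)\equiv\sum_\sigma R_T(H_\sigma)$, and use the induction hypothesis on each term.
\end{proof}

We say that $\Gamma=H_1\cup H_2$ is a \emph{separation along $T$} if $H_1$ and $H_2$ share no edges and $V(H_1)\cap V(H_2)=T$. Edges with both ends in $T$ may be placed on either side. Then $F_\Gamma=F_{H_1}F_{H_2}$, and each variable not indexed by $T$ occurs in only one factor. Hence
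\begin{equation}\label{mult}
R_T(\Gamma)=R_T(H_1)\,R_T(H_2).
\end{equation}

\section{Invariance Under the Graph Operations}

We group the four statements by the class of graphs to which they apply.

\subsection{Regular graphs of degree $2k$}

A loop-free graph on $T=\{s,t,u\}$ is determined by its degrees, since $s$ and $t$ are joined by $(\deg s+\deg t-\deg u)/2$ edges. Thus \emph{a graph has at most one model on three vertices}. If all three degrees are $2k$, the model is the triangle with each edge repeated $k$ times. Its polynomial is $\pm\Delta^k$, where
\[ \Delta=(x_u-x_s)(x_t-x_s)(x_t-x_u). \]

\begin{theorem}\label{completion}
Let $\Gamma$ be $2k$-regular. Up to sign and modulo $k+1$, the number $P(\Gamma-t,s)$ is the same for all pairs $(s,t)$ of distinct vertices.
\end{theorem}

\begin{proof}
If $\Gamma$ has two vertices, both matrices are empty. Otherwise let $T=\{s,t,u\}$ be any three vertices. By Proposition~\ref{reduce}, $R_T(\Gamma)\equiv c\,\Delta^k$ for some integer $c$. Since $[x_s^0x_t^{2k}x_u^k]\Delta^k=1$, equation~\eqref{read} gives
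\begin{equation}\label{value}
P(\Gamma-t,s)\equiv\pm k!\,c .
\end{equation}
Permuting $s,t,u$ changes $\Delta$ only by a sign, so all six ordered pairs from $T$ give the same value. Two disjoint pairs $(s,t)$ and $(s',t')$ are compared by way of $(s,t')$.
\end{proof}

Write $\pi(\Gamma)$ for this common graph permanent of the decompletions of $\Gamma$.

Now let $\Gamma=H_1\cup H_2$ be a separation along $T=\{1,2,3,4\}$, and let $\tau=(1\,2)(3\,4)$. The \emph{Schnetz twist} produces a graph $\Gamma'$ by moving every end of an edge of $H_2$ at $i\in T$ to $\tau(i)$.

\begin{prop}\label{twist}
If $\Gamma$ and $\Gamma'$ are both $2k$-regular, then $\pi(\Gamma)=\pi(\Gamma')$.
\end{prop}

\begin{proof}
Let $d_i=\deg_{H_2}(i)$. As both graphs are $2k$-regular, $d_1=d_2$ and $d_3=d_4$. The edge multiplicities $m_{ij}$ of any model $K$ of $H_2$ on $T$ therefore satisfy
\[ m_{13}+m_{14}=m_{23}+m_{24},\qquad m_{13}+m_{23}=m_{14}+m_{24}. \]
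Hence $m_{13}=m_{24}$ and $m_{14}=m_{23}$, so that $F_K$ is, up to sign, a product of powers of
\[ x_1-x_2,\qquad x_3-x_4,\qquad (x_1-x_3)(x_2-x_4),\qquad (x_1-x_4)(x_2-x_3). \]
Acting on the variables, $\tau$ negates the two linear factors and fixes the two quadratic ones. So it multiplies $F_K$ by $(-1)^{|E(K)|}=(-1)^{d_1+d_3}$, a sign independent of $K$. By \eqref{mult} and Proposition~\ref{reduce},
\[ R_T(\Gamma')=R_T(H_1)\cdot\tau R_T(H_2)\equiv(-1)^{d_1+d_3}R_T(\Gamma), \]
and \eqref{read} finishes the proof.
\end{proof}

\subsection{Plane graphs with $|E|=2(|V|-1)$}\label{plane}

Here $k=2$ and we compute in $\F_3$. Since a dual graph may have loops, we allow them; a loop has a zero column in $M$. We use the summation familiar from the Chevalley--Warning theorem: if $g\in\F_3[z_1,\dots,z_m]$ has degree at most $2m$, then
\begin{equation}\label{sum}
\sum_{z\in\F_3^m}g(z)=2^m\,[z_1^2\cdots z_m^2]\,g .
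\end{equation}
Indeed, every other monomial of $g$ has some exponent equal to $0$ or $1$, and the sums of $1$, $z$ and $z^2$ over $\F_3$ are $0$, $0$ and $2$.

Let $G$ be connected, with $r+1$ vertices and $2r$ edges, so that $M$ has rank $r$. The row space of $M$ is the \emph{cut space} $C(G)$, and its kernel is the \emph{flow space} $Z(G)$. Both have dimension $r$. Neither depends on $s$, because the rows of the full incidence matrix sum to zero.

\begin{lem}\label{twosums}
In $\F_3$,
\[ P(G,s)=\sum_{y\in C(G)}\prod_e y_e=(-1)^r\sum_{y\in Z(G)}\prod_e y_e . \]
In particular, the graph permanent of $G$ is independent of $s$.
\end{lem}

\begin{proof}
Each element of $C(G)$ is $xM$ for a unique $x\in\F_3^{V(G)\setminus\{s\}}$, and the product of its coordinates is $F_G$ evaluated with $x_s=0$. By \eqref{sum} and \eqref{coef}, the first sum is $P(G,s)$.

Let $\ell_v(y)$ be the linear form given by row $v$ of $M$. The indicator function of $Z(G)$ is $\prod_{v\neq s}(1-\ell_v^2)$. Apply \eqref{sum}, with $m=2r$, to the product of this polynomial and $\prod_e y_e$:
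\[ \sum_{y\in Z(G)}\prod_e y_e=2^{2r}(-1)^r\Big[\prod_e y_e\Big]\prod_{v\neq s}\ell_v^2 . \]
Here $2^{2r}=1$. The last coefficient is $P(G,s)$, because the forms $\ell_v$, each taken twice, are the rows of the stacked matrix.
\end{proof}

The second computation uses the polynomial behind the flow argument of Alon, Linial and Meshulam \cite{ALM}, as presented in \cite{CDY}. Crump \cite{Cr} uses the Chevalley--Warning method to write the permanent as a point count.

\begin{prop}\label{dual}
A connected plane graph $G$ with $|E(G)|=2(|V(G)|-1)$ has the same graph permanent as its dual $G^*$.
\end{prop}

\begin{proof}
The dual is connected, and by Euler's formula it also has $r+1$ vertices and $2r$ edges. Orient each dual edge to cross its primal edge from left to right. The rows of the incidence matrix of $G^*$ are then the signed face boundaries of $G$, which are flows. Comparing dimensions gives the classical identity $C(G^*)=Z(G)$. Now use the first formula of Lemma~\ref{twosums} for $G^*$ and the second for $G$.
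\end{proof}

\subsection{Regular graphs of degree $4$}

Let $\Gamma=H_1\cup H_2$ be a separation of a $4$-regular graph along a set $T$ of three vertices. To make one side $4$-regular by adding edges within $T$ is precisely to add a model of the other side. So if $H_1$ and $H_2$ have models $K_1$ and $K_2$ on $T$, we put
\[ \Gamma_1=H_1\cup K_2,\qquad \Gamma_2=K_1\cup H_2 . \]
In the usual case each cut vertex has two edges on either side, and $K_1$ and $K_2$ are triangles. Deleting a vertex of $T$ from $\Gamma_1$ and $\Gamma_2$ then gives the two minors in the statement of \cite{CDY}.

\begin{prop}\label{product}
If both models exist, then $\pi(\Gamma)=\pi(\Gamma_1)\,\pi(\Gamma_2)$. Otherwise $\pi(\Gamma)=0$.
\end{prop}

\begin{proof}
If some $H_i$ has no model, then $R_T(H_i)\equiv0$ by Proposition~\ref{reduce}, and $\pi(\Gamma)=0$ by \eqref{mult} and \eqref{read}. Otherwise the models are unique, so $R_T(H_i)\equiv c_iF_{K_i}$ for some integers $c_i$. As $K_1\cup K_2$ is $4$-regular, $F_{K_1}F_{K_2}=\pm\Delta^2$. By \eqref{mult},
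\[ R_T(\Gamma)\equiv\pm c_1c_2\,\Delta^2,\qquad R_T(\Gamma_i)\equiv\pm c_i\,\Delta^2 . \]
Since $2!\equiv-1\pmod 3$, equation~\eqref{value} shows that the three graph permanents are $\pm c_1c_2$, $\pm c_1$ and $\pm c_2$.
\end{proof}

This completes the proof of the main theorem.

\begin{rem}
For $2k$-regular graphs the same argument gives $k!\,\pi(\Gamma)\equiv\pm\pi(\Gamma_1)\,\pi(\Gamma_2)$.
\end{rem}

\section{A connection to orientations}\label{orient}

Let $\Gamma$ be $2k$-regular with $n$ vertices. An \emph{$s$-to-$t$ orientation} has indegree $0$ at $s$, indegree $2k$ at $t$, and indegree $k$ elsewhere. Let $E_{s,t}$ and $O_{s,t}$ count those that differ from the fixed orientation of $\Gamma$ on an even and on an odd number of edges, respectively.

\begin{corollary}
If $k+1$ is prime, then $E_{s,t}-O_{s,t}$ modulo $k+1$ is the same for all pairs $(s,t)$ of distinct vertices.
\end{corollary}

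\begin{proof}
If $n=2$, the two orientations in question differ on all $2k$ edges, so they have the same parity. Otherwise let $T=\{s,t,u\}$. Multiplying out $F_\Gamma$, with the variable chosen from each factor marking the head of that edge, gives
\[ (k!)^{n-3}(E_{s,t}-O_{s,t})=[x_s^0x_t^{2k}x_u^k]\,R_T(\Gamma). \]
Since $k+1$ is prime, $k!$ is invertible and $(-1)^k\equiv1$. The latter makes $R_T(\Gamma)\equiv c\,\Delta^k$ symmetric modulo $k+1$ in its three variables. So all six ordered pairs from $T$ agree, and we conclude as in Theorem~\ref{completion}.
\end{proof}

\begin{rem}
The May 2015 preprint of \cite{CDY} states this congruence for all $k$, but some hypothesis is needed. Take $k=3$, and let $\Gamma$ be the triangle with each edge tripled. It has exactly one $s$-to-$t$ orientation, and reversing all nine edges gives the only $t$-to-$s$ orientation. The two signed counts are $1$ and $-1$ in some order, and these differ modulo $4$. The main theorem is not affected.
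\end{rem}

\end{document}
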